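\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{P_{\mathrm c}}
\newcommand{\Ps}{P_{\mathrm s}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Derivation of the Amplitude Equation\\ for SPDEs with Quadratic Nonlinearities}
\author{Claude}
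\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bl\"omker, Hairer and Pavliotis on amplitude equations for SPDEs with a quadratic nonlinearity and with noise acting only on the stable modes. One quadratic corrector removes the singular drift, one martingale inequality performs all the averaging, and a change of variables reduces the error estimate to the deterministic Gronwall lemma.

The argument also improves the error from $\eps^{1/4-}$ to $\eps^{1/2-}$, and to $\eps^{1-}$ when the amplitude equation has no additive noise. We illustrate this on the stochastic Burgers equation.
\end{abstract}

\section{Introduction}

When a dissipative stochastic partial differential equation (SPDE) is about to lose stability, one mode typically evolves far more slowly than the others. One would then like to replace the SPDE by a scalar equation for the amplitude of that mode. This reduction is delicate if the nonlinearity is quadratic and the noise acts only on the damped modes, because the randomness then reaches the slow mode through rapidly oscillating products.

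The example to keep in mind is the Burgers equation
\begin{equation}\label{e:burgers}
du=\bigl((\partial_x^2+1)u+u\,\partial_xu+\nu\eps^2u\bigr)\,dt+\eps Q\,dW
\end{equation}
on $[0,\pi]$, with Dirichlet boundary conditions and with $Q$ vanishing on the neutral mode $\sin x$. Roberts \cite{Ro} found, by formal expansions and simulation, that such a forcing can stabilise the neutral mode. Finite-dimensional systems of the same type were studied in \cite{MTV}. Bl\"omker, Hairer and Pavliotis \cite[Theorem~2.7]{BHP} proved, for a general class of equations containing \eqref{e:burgers}, that the slow component is $\eps a(\eps^2t)$ up to a pathwise error of order $\eps^{5/4-}$, where
\[
da=(\tilde\nu a-\tilde\eta a^3)\,dt+\sqrt{\sigma_b+\sigma_aa^2}\,dw
\]
for a suitably constructed Brownian motion $w$. Our aim is a simpler proof of this theorem.

The proof in \cite{BHP} has two demanding parts. The first is the averaging. It rests on Wick expansions for integrals of linear, quadratic and cubic monomials of an Ornstein--Uhlenbeck process, on their tensor-valued versions, and on a discretisation in H\"older norms. The second is the construction of $w$. It uses an approximation lemma for martingales with a prescribed quadratic variation, an enlarged filtration, the martingale representation theorem, and two stability estimates for SDEs. Related equations were treated later in \cite{BM,MBK,QLS}. In \cite{BM,MBK} the monomials are averaged by further applications of It\^o's formula. In \cite{QLS}, where the additive noise acts on finitely many modes, the explicit error bound again goes through martingale representation.

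We replace each of the two parts by one elementary observation.
\begin{enumerate}
\item Over a time $\delta$ slightly longer than $\eps^2$, the fast modes forget their past, whereas the slow mode moves by only about $\eps$. Any centred observable, sampled at spacing $\delta$, is therefore nearly a martingale difference sequence. This averages all locally Lipschitz observables of polynomial growth at once, with error $\eps^{1-}$.
\item If $\sigma_b>0$, a change of variables makes the noise in the amplitude equation additive and leaves the drift one-sided Lipschitz. The Dambis--Dubins--Schwarz theorem then supplies $w$ directly, and the two solutions can be compared path by path. If $\sigma_b=0$, then $w$ is a coordinate of $W$, and an integrating factor leads to the same comparison.
\end{enumerate}
No lemma of \cite{BHP} is used. Besides Gaussian moment bounds and basic facts on SDEs, we need only It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequalities and the Dambis--Dubins--Schwarz theorem.

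The ingredients are classical, and our contribution lies in their combination. The comparison with an Ornstein--Uhlenbeck process in Section~\ref{s:reduction} follows \cite{BHP}. Our corrector merges the two used there and is an instance of the perturbed test function method \cite{Ku,PSV}. Freezing the slow variable is due to Khasminskii \cite{Kh}, and splitting a sum into widely spaced subsums is a standard device, see \cite{Ho}. A time change already underlies \cite[Lemma~5.1]{BHP}, and the proof of \cite[Theorem~6.1]{BHP} notes that a better bound on the quadratic variation improves the rate. The changes of variables are those of Lamperti \cite{La} and of Doss and Sussmann \cite{Do,Su}. Lamperti's transform is used for the homogenisation of a scalar slow variable in \cite{GM}, and rates in that setting are given in \cite{AM,LW}. For strong diffusion approximations in several dimensions, in a different setting, see \cite{Ki}.

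Section~\ref{s:result} contains the assumptions and the theorem. The proof occupies Sections~\ref{s:reduction} to~\ref{s:coupling}, and Section~\ref{s:burgers} returns to \eqref{e:burgers}.

\section{Setting, Assumptions and Main Result}\label{s:result}

Let $\HH$ be a real Hilbert space and let $W$ be a cylindrical Wiener process on $\HH$ with respect to a filtration $(\cF_t)$. We consider
\[
du=\bigl(-Lu+B(u,u)+\nu\eps^2u\bigr)\,dt+\eps Q\,dW .
\]
Writing $u(t)=\eps v(\eps^2t)$ and rescaling $W$ turns this into
\begin{equation}\label{e:main}
dv=\bigl(-\eps^{-2}Lv+\nu v+\eps^{-1}B(v,v)\bigr)\,dt+\eps^{-1}Q\,dW .
\end{equation}
The next three assumptions are those of \cite{BHP}.

\begin{assumption}\label{a:L}
$L$ is self-adjoint with compact resolvent. It has an orthonormal eigenbasis $(e_k)_{k\ge1}$ with eigenvalues $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$.
\end{assumption}

We write $\Pc$ for the orthogonal projection onto $e_1$, and set $\Ps=I-\Pc$ and $S_t=e^{-tL}$. For $r\in\R$, the space $\HH^r$ has the norm $\|u\|_r^2=\sum_k(1+\lambda_k)^r\scal{u,e_k}^2$.

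\begin{assumption}\label{a:B}
For some $\alpha\in(0,2)$ and $\beta\in(\alpha-2,\alpha]$, the map $B\colon\HH^\alpha\times\HH^\alpha\to\HH^\beta$ is bilinear, symmetric and bounded. Moreover, $\Pc B(e_k,e_k)=0$ for all $k\ge1$.
\end{assumption}

\begin{assumption}\label{a:Q}
$Q$ is bounded and $Qe_k=q_ke_k$, where $q_1=0$ and $\sum_{k\ge2}q_k^2\lambda_k^{\alpha-1}<\infty$.
\end{assumption}

As in \cite{BHP}, the basis is thus chosen to diagonalise both of the commuting operators $L$ and $Q$. Lowering $\beta$ only weakens Assumption~\ref{a:B}, so we take $\beta\le\alpha-1$. Then $Q$ is bounded from $\HH$ to $\HH^\beta$.

Put $B_{k\ell m}=\scal{B(e_k,e_\ell),e_m}$. The coefficients of the amplitude equation are those of \cite[Remark~5.5]{BHP}:
\begin{equation}\label{e:coeffs}
\begin{gathered}
\tilde\nu=\nu+\sum_k\frac{2B_{k11}^2q_k^2}{\lambda_k^2}
+\sum_\ell\sum_k\frac{B_{k11}B_{\ell\ell k}\,q_\ell^2}{\lambda_k\lambda_\ell}
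+\sum_k\sum_\ell\frac{2B_{k\ell1}B_{k1\ell}\,q_k^2}{(\lambda_k+\lambda_\ell)\lambda_k},\\
\tilde\eta=-\sum_k\frac{2B_{k11}B_{11k}}{\lambda_k},\qquad
\sigma_a=\sum_k\frac{4B_{k11}^2q_k^2}{\lambda_k^2},\qquad
\sigma_b=\sum_{k,\ell}\frac{2B_{k\ell1}^2q_k^2q_\ell^2}{(\lambda_k+\lambda_\ell)^2\lambda_k}.
\end{gathered}
\end{equation}
All sums start at $2$. Their convergence is shown in Section~\ref{s:effective}.

\begin{assumption}\label{a:eta}
$\tilde\eta\ge0$.
\end{assumption}

\begin{remark}
This condition is not listed in \cite[Theorem~2.7]{BHP}, but the proof there uses $\tilde\eta>0$ (see \cite[Lemma~5.3]{BHP}), and the statement is false without a sign condition. Indeed, take $\nu=0$, $Q=0$, $\lambda_2=1$ and $B(u,u)=u_1u_2e_1+u_1^2e_2$, where $u_k=\scal{u,e_k}$. The amplitude equation is then $\dot a=a^3$, whose solution with $a(0)=1$ explodes at time $1/2$.
\end{remark}

The fast Ornstein--Uhlenbeck process is
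\[
z_t=S_{t/\eps^2}\Ps v_0+Z_t,\qquad Z_t=\eps^{-1}\int_0^tS_{(t-s)/\eps^2}Q\,dW_s .
\]
By a solution of \eqref{e:main} we mean a maximal mild solution. This is an adapted process $v$ such that $v-z$ is continuous in $\HH^\alpha$ and
\begin{equation}\label{e:mild}
v_t-z_t=\Pc v_0+\int_0^tS_{(t-s)/\eps^2}\bigl(\nu v_s+\eps^{-1}B(v_s,v_s)\bigr)\,ds
\end{equation}
until $\|v-z\|_\alpha$ explodes. If $z$ is continuous in $\HH^\alpha$, this is the usual notion. We never use that continuity, which is a subtle matter under a trace condition alone \cite{IMMTZ}.

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:L}--\ref{a:eta} hold. Set $\mu=\frac12$ if $\sigma_b>0$, and $\mu=1$ if $\sigma_b=0$. For all $T,R,p,\kappa>0$ there is a constant $C$ with the following property. For every $\eps\in(0,1)$ and every solution $v$ of \eqref{e:main} with $\|v_0\|_\alpha\le R$, there are a stopping time $\tau\le T$ and a standard Brownian motion $w$, on the same probability space, such that the solution of
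\begin{equation}\label{e:ampl}
da=(\tilde\nu a-\tilde\eta a^3)\,dt+\sqrt{\sigma_b+\sigma_aa^2}\,dw,\qquad a_0=\scal{v_0,e_1},
\end{equation}
satisfies
\[
\E\sup_{t\le\tau}\|\Pc v_t-a_te_1\|_\alpha^p\le C\eps^{\mu p-\kappa},\qquad
\E\sup_{t\le\tau}\|\Ps v_t-z_t\|_\alpha^p\le C\eps^{p-\kappa},\qquad
\Prob(\tau<T)\le C\eps^p .
\]
\end{theorem}

This contains \cite[Theorem~2.7]{BHP}, which has $\frac14$ in place of $\mu$. As there, $w$ need not be adapted to $(\cF_t)$.

We abbreviate
\[
f(x)=\tilde\nu x-\tilde\eta x^3,\qquad G(x)=\sqrt{\sigma_b+\sigma_ax^2}.
\]
The function $G$ is Lipschitz, and $f'\le\tilde\nu$. Hence \eqref{e:ampl} has a unique global strong solution (see e.g.\ \cite[Chapter~2]{Mao}). The usual application of It\^o's formula to $a^2$, followed by the BDG and Gronwall inequalities, gives
\begin{equation}\label{e:amom}
\E\sup_{t\le T}|a_t|^n\le C(n,T,R)\qquad\text{for all }n\ge1 .
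\end{equation}

The proof of the theorem has three steps. Proposition~\ref{p:corrector} replaces the slow mode by a semimartingale whose coefficients contain no negative power of $\eps$. Proposition~\ref{p:ito} averages these coefficients and gives an approximate It\^o formula with the generator of \eqref{e:ampl}. Proposition~\ref{p:coupling} deduces the coupling from that formula.

\section{The Reduction to a Scalar Semimartingale}\label{s:reduction}

Fix $\gamma\in(0,\frac14)$, to be chosen small at the very end. Set $X_t=\scal{v_t,e_1}$, $y_t=\Ps v_t$, and
\[
\tau=T\wedge\inf\bigl\{t:\|v_t-z_t\|_\alpha\ge R+\eps^{-\gamma}\bigr\},\qquad
V_t=\One_{t\le\tau}\bigl(1+\|v_t\|_\alpha\bigr).
\]
Constants $C$ may depend on the equation, on $T,R,\gamma$ and on the order of a moment. They do not depend on $\eps$, on $v_0$ or on deterministic times.

\begin{definition}
For a random variable $\xi$, we write $\xi=\cO(c_\eps)$ if there is a number $m$, independent of $p$ and $\gamma$, such that $\|\xi\|_{L^p}\le C\eps^{-m\gamma}c_\eps$ for every $p\ge1$. For processes, we set $\xi^*=\sup_{t\le\tau}|\xi_t|$, and we write $\xi\simeq\xi'$ if $(\xi-\xi')^*=\cO(\eps)$.
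\end{definition}

By the inequalities of H\"older and Minkowski, such bounds can be multiplied, and integrated in time. They also pass to the maximum of $N\le C\eps^{-2}$ variables that satisfy them uniformly, since
\begin{equation}\label{e:max}
\bigl\|\max_{i\le N}|\xi_i|\bigr\|_{L^p}\le N^{1/n}\max_{i\le N}\|\xi_i\|_{L^n}\le C\eps^{-\gamma}\max_{i\le N}\|\xi_i\|_{L^n},\qquad n=\max(p,2/\gamma).
\end{equation}

\subsection{The stable modes and the Ornstein--Uhlenbeck process}

Let $\zeta$ be a centred Gaussian vector, independent of $W$, with $\scal{\zeta,e_1}=0$ and with independent coordinates of variance $q_k^2/(2\lambda_k)$ for $k\ge2$. It will only appear inside expectations. Comparing variances gives
\begin{equation}\label{e:law}
Z_t+S_{t/\eps^2}\zeta\overset{\rm law}{=}\zeta .
\end{equation}
Assumption~\ref{a:Q} says that $\E\|\zeta\|_\alpha^2<\infty$. By Gaussianity, every moment of $\|\zeta\|_\alpha$, $\|Z_t\|_\alpha$ and $\|z_t\|_\alpha$ is therefore bounded, uniformly in $t$ and $\eps$. The definition of $\tau$ now gives
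\begin{equation}\label{e:V}
X^*\le R+\eps^{-\gamma},\qquad \|V_t\|_{L^p}\le C\eps^{-\gamma}.
\end{equation}
The spectral theorem yields
\begin{equation}\label{e:semigroup}
\|S_t\Ps u\|_\alpha\le e^{-\lambda_2t}\|u\|_\alpha,\qquad
\|S_t\Ps u\|_\alpha\le C\psi(t)\|u\|_\beta,\qquad
\psi(t)=t^{(\beta-\alpha)/2}e^{-\lambda_2t/2}.
\end{equation}
Since $\alpha-\beta<2$, we have $\psi\in L^r(0,\infty)$ for all $r\ge1$ close enough to $1$.

\begin{lemma}\label{l:fast}
$\|y-z\|_\alpha^*=\cO(\eps)$.
\end{lemma}

\begin{proof}
Take $n\ge2/\gamma$ so large that $\psi\in L^{n/(n-1)}$. Apply $\Ps$ to \eqref{e:mild}. For $t\le\tau$, H\"older's inequality gives
\[
\|y_t-z_t\|_\alpha\le\frac C\eps\int_0^t\psi\Bigl(\frac{t-s}{\eps^2}\Bigr)V_s^2\,ds
\le C\eps^{1-2/n}\Bigl(\int_0^TV_s^{2n}\,ds\Bigr)^{1/n}.
\]
By \eqref{e:V}, every $L^p$ norm of the right-hand side is at most $C\eps^{1-3\gamma}$.
\end{proof}

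\subsection{Removal of the singular drift}

Put $b(u,u')=\scal{B(u,u'),e_1}$. The slow mode satisfies
\begin{equation}\label{e:X}
dX=\nu X\,dt+\eps^{-1}b(v,v)\,dt .
\end{equation}
In particular, for $\delta>0$,
\begin{equation}\label{e:osc}
\sup_{s\le t\le s+\delta}|X_{t\wedge\tau}-X_{s\wedge\tau}|\le\frac C\eps\int_s^{s+\delta}V_r^2\,dr=\cO(\delta/\eps).
\end{equation}
To remove the singular term from \eqref{e:X}, we use the corrector
\[
\Phi(u,u')=\int_0^\infty b(S_tu,S_tu')\,dt .
\]
Because $b(e_1,e_1)=0$, the integrand equals $b(S_tu,S_t\Ps u')+b(S_t\Ps u,\Pc u')$. By \eqref{e:semigroup}, $\Phi$ is thus a bounded bilinear form on $\HH^\alpha\times\HH^\beta$. Its matrix is
\begin{equation}\label{e:Phi}
\Phi(e_k,e_k)=0,\qquad \Phi(e_k,e_\ell)=\frac{B_{k\ell1}}{\lambda_k+\lambda_\ell}\quad(k\ne\ell).
\end{equation}
We may therefore define a continuous cubic polynomial $D\colon\HH^\alpha\to\R$ and a bounded linear map $\Sigma\colon\HH^\alpha\to\HH$ by
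\[
D(u)=\nu\scal{u,e_1}+2\Phi\bigl(u,B(u,u)\bigr),\qquad \scal{\Sigma u,u'}=2\Phi(u,Qu').
\]

\begin{proposition}\label{p:corrector}
For $t\le\tau$, let
\[
Y_t=X_0+\int_0^tD(v_s)\,ds+\int_0^t\scal{\Sigma v_s,dW_s}.
\]
Then $X\simeq Y$.
\end{proposition}

\begin{proof}
Let $\Pi_n$ be the projection onto $e_1,\dots,e_n$, and let $v^n=\Pi_nv$. We apply the finite-dimensional It\^o formula to $\Phi(v^n,v^n)$. By \eqref{e:Phi}, the It\^o correction $\sum_{k\le n}q_k^2\Phi(e_k,e_k)$ vanishes, and $2\Phi(v^n,Lv^n)=b(v^n,v^n)$. Hence
\[
\eps\,d\Phi(v^n,v^n)=\Bigl(-\eps^{-1}b(v^n,v^n)+2\eps\nu\Phi(v^n,v^n)+2\Phi\bigl(v^n,\Pi_nB(v,v)\bigr)\Bigr)dt+\scal{\Pi_n\Sigma v^n,dW}.
\]
For fixed $\eps$, the drift is dominated by a multiple of $V^3$, and the stochastic integrand by a multiple of $V$. We can thus let $n\to\infty$ and add \eqref{e:X}. For each fixed $t$, almost surely on $\{t\le\tau\}$, this gives
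\[
X_t-Y_t=\eps\Phi(v_0,v_0)-\eps\Phi(v_t,v_t)+2\eps\nu\int_0^t\Phi(v_s,v_s)\,ds .
\]
So $\One_{t\le\tau}(X_t-Y_t)=\cO(\eps)$ for each $t$. On any interval of length $\eps^2$, the oscillation of $X_{\cdot\wedge\tau}$ is $\cO(\eps)$ by \eqref{e:osc}, and that of $Y_{\cdot\wedge\tau}$ is $\cO(\eps)$ by \eqref{e:V} and the BDG inequality. Cover $[0,T]$ by such intervals and use \eqref{e:max}.
\end{proof}

\section{Averaging Over the Fast Modes}\label{s:averaging}

\subsection{An averaging lemma with an explicit error}

Call a function $F\colon\HH^\alpha\to\R$ \emph{admissible} if, for some $d\ge0$,
\[
|F(u)-F(u')|\le C\bigl(1+\|u\|_\alpha+\|u'\|_\alpha\bigr)^d\|u-u'\|_\alpha .
\]
Continuous polynomials and Lipschitz functions are admissible, and so are sums and products of admissible functions. The average
\[
\overline F(x)=\E F(xe_1+\zeta)
\]
satisfies a bound of the same form on $\R$.

We use Burkholder's inequality \cite{Bu}, combined with those of Doob and Minkowski, in the following form. For martingale differences $\xi_1,\dots,\xi_N$ and $p\ge2$,
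\begin{equation}\label{e:burkholder}
\Bigl\|\max_{n\le N}\Bigl|\sum_{k=1}^n\xi_k\Bigr|\Bigr\|_{L^p}\le C_p\sqrt N\max_{k\le N}\|\xi_k\|_{L^p}.
\end{equation}

\begin{lemma}\label{l:average}
If $F$ is admissible, then $\int_0^tF(v_s)\,ds\simeq\int_0^t\overline F(X_s)\,ds$.
\end{lemma}

\begin{proof}
Let $\delta=\eps^{2-\gamma}$, so that $e^{-\lambda_2\delta/\eps^2}\le C\eps$. The interval $[0,\delta]$ contributes $\cO(\delta)$ to both sides. For $s\in[\delta,T]$, put
\[
x_s=X_{(s-\delta)\wedge\tau},\qquad
\zeta_s=z_s-S_{\delta/\eps^2}z_{s-\delta}=\eps^{-1}\int_{s-\delta}^sS_{(s-r)/\eps^2}Q\,dW_r .
\]
Then $x_s$ is $\cF_{s-\delta}$-measurable, while $\zeta_s$ is independent of $\cF_{s-\delta}$ and has the law of $Z_\delta$. With $F_\delta(x)=\E F(xe_1+Z_\delta)$, the $\cF_s$-measurable variable
\[
\xi_s=F(x_se_1+\zeta_s)-F_\delta(x_s)
\]
therefore satisfies $\E(\xi_s\,|\,\cF_{s-\delta})=0$ and $\xi_s=\cO(1)$.

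We first replace the integrand by $\xi_s$. On $\{s\le\tau\}$,
\[
v_s-(x_se_1+\zeta_s)=(X_s-x_s)e_1+(y_s-z_s)+S_{\delta/\eps^2}z_{s-\delta}.
\]
The three terms are $\cO(\eps)$ in $\HH^\alpha$, by \eqref{e:osc}, Lemma~\ref{l:fast} and \eqref{e:semigroup} respectively. Moreover, \eqref{e:law} and \eqref{e:semigroup} give $|F_\delta(x)-\overline F(x)|\le C\eps(1+|x|)^d$. Since $F$ is admissible, it follows that
\[
\One_{s\le\tau}\bigl(F(v_s)-\overline F(X_s)-\xi_s\bigr)=\cO(\eps)
\]
uniformly in $s$, and this bound can be integrated over $[\delta,T]$.

It remains to bound the integral of $\xi$. We split it into arithmetic progressions:
\[
\int_\delta^t\xi_s\,ds=\int_0^\delta\ \sum_{k\ge1:\;r+k\delta\le t}\xi_{r+k\delta}\ dr .
\]
For fixed $r$, the variables $\xi_{r+k\delta}$ are martingale differences for $(\cF_{r+k\delta})_k$, and there are at most $T/\delta$ of them. By \eqref{e:burkholder}, the supremum over $t\le T$ of the absolute value of the sum is $\cO(\delta^{-1/2})$, uniformly in $r$. Integrating over $r$ gives $\cO(\delta^{1/2})=\cO(\eps)$.
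\end{proof}

\subsection{The effective equation for the slow mode}\label{s:effective}

We now average $D$ and $\|\Sigma\,\cdot\,\|^2$. Terms that are odd in $\zeta$ have mean zero, so
\begin{align*}
\E D(xe_1+\zeta)&=2x^3\Phi\bigl(e_1,B(e_1,e_1)\bigr)
+x\Bigl(\nu+\sum_{k\ge2}\frac{q_k^2}{\lambda_k}\Bigl[\Phi\bigl(e_1,B(e_k,e_k)\bigr)+2\Phi\bigl(e_k,B(e_k,e_1)\bigr)\Bigr]\Bigr),\\
\E\|\Sigma(xe_1+\zeta)\|^2&=x^2\|\Sigma e_1\|^2+\sum_{k\ge2}\frac{q_k^2}{2\lambda_k}\|\Sigma e_k\|^2 .
\end{align*}
Both series converge absolutely, because their terms are at most $Cq_k^2\lambda_k^{\alpha-1}$. Expand the second argument of $\Phi$ in the basis $(e_\ell)$, and use \eqref{e:Phi} together with $\|\Sigma e_k\|^2=4\sum_\ell q_\ell^2\Phi(e_k,e_\ell)^2$. This produces exactly the series \eqref{e:coeffs}. (The first series in $\tilde\nu$ comes from the $e_1$-component of $B(e_k,e_1)$.) Thus
\begin{equation}\label{e:averages}
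\overline D=f,\qquad \overline{\|\Sigma\,\cdot\,\|^2}=G^2,\qquad \sigma_a=\|\Sigma e_1\|^2,\qquad \sigma_b=\E\|\Sigma\zeta\|^2 .
\end{equation}

\begin{proposition}\label{p:ito}
Let $h\in C^3(\R)$ with $h',h'',h'''$ bounded, and let $M_t=\int_0^{t\wedge\tau}h'(Y_s)\scal{\Sigma v_s,dW_s}$. Then
\[
h(X_t)\simeq h(X_0)+\int_0^t\bigl(fh'+\tfrac12G^2h''\bigr)(X_s)\,ds+M_t,\qquad
\scal{M}_t\simeq\int_0^t(Gh')^2(X_s)\,ds .
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $h(Y)$. The functions $h,h',h''$ and $(h')^2$ are Lipschitz, so Proposition~\ref{p:corrector} and \eqref{e:V} let us replace $Y$ by $X$ everywhere except in $M$:
\[
h(X_t)\simeq h(X_0)+\int_0^t\Bigl(h'(X_s)D(v_s)+\tfrac12h''(X_s)\|\Sigma v_s\|^2\Bigr)ds+M_t,\qquad
\scal M_t\simeq\int_0^th'(X_s)^2\|\Sigma v_s\|^2\,ds .
\]
Both integrands are admissible functions of $v_s$. Lemma~\ref{l:average} and \eqref{e:averages} give the claim.
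\end{proof}

\section{Construction of the Brownian Motion}\label{s:coupling}

\subsection{A deterministic comparison lemma}

\begin{lemma}\label{l:compare}
Let $\rho$ be continuous and $\varphi$ integrable on $[0,t_0]$, and put $\Delta_t=\int_0^t\varphi_s\,ds+\rho_t$. If $\varphi_t\Delta_t\le K\Delta_t^2$ for all $t$ and some $K\ge0$, then
\[
\sup|\Delta|\le2e^{Kt_0}\sup|\rho| .
\]
\end{lemma}

\begin{proof}
Suppose that $\Delta_t>0$. Let $s$ be the last zero of $\Delta$ before $t$, or let $s=0$ if there is none. Then $\Delta_s-\rho_s$ equals $-\rho_s$ or $0$, and $\varphi\le K\Delta$ on $(s,t]$. Hence
\[
|\Delta_t|=(\Delta_s-\rho_s)+\int_s^t\varphi_r\,dr+\rho_t\le2\sup|\rho|+K\int_0^t|\Delta_r|\,dr .
\]
By symmetry, the same bound holds if $\Delta_t<0$. Now apply Gronwall's lemma.
\end{proof}

\subsection{Application to the slow mode}

We need two facts about Brownian motion. The Dambis--Dubins--Schwarz theorem \cite[Theorem~V.1.6]{RY} states that a continuous local martingale $N$ with $N_0=0$ and $\scal N_\infty=\infty$ can be written as $N_t=w_{\scal N_t}$, for a standard Brownian motion $w$ on the same probability space. Secondly, every standard Brownian motion satisfies
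\begin{equation}\label{e:holder}
|w_t-w_s|\le\Lambda\,(1+s+t)\,|t-s|^{1/2-\gamma}\qquad(s,t\ge0),
\end{equation}
where $\Lambda$ has moments of all orders. Indeed, the $(\frac12-\gamma)$-H\"older seminorm $\Lambda_n$ of $w$ on $[0,n]$ has the law of $n^\gamma\Lambda_1$, and $\Lambda_1$ has all moments. So $\Lambda=\sup_{n\ge1}\Lambda_n/n$ satisfies $\E\Lambda^p\le C\sum_nn^{-(1-\gamma)p}<\infty$ for $p\ge2$.

\begin{proposition}\label{p:coupling}
There is a standard Brownian motion $w$ for which the solution of \eqref{e:ampl} satisfies $(X-a)^*=\cO(\eps^\mu)$.
\end{proposition}

\begin{proof}
\emph{The case $\sigma_b>0$.} Take $h(x)=\int_0^xdr/G(r)$ in Proposition~\ref{p:ito}. Its first three derivatives are bounded, $\scal M_t\simeq t$, and
\[
g(x):=\bigl(fh'+\tfrac12G^2h''\bigr)(x)=\Bigl(\tilde\nu-\frac{\sigma_a}2\Bigr)\frac x{G(x)}-\tilde\eta\,\frac{x^3}{G(x)} .
\]
The function $x^3/G$ is increasing, and $0\le(x/G)'=\sigma_b/G^3\le h'$. Therefore
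\begin{equation}\label{e:onesided}
g'\le Kh',\qquad K=|\tilde\nu-\sigma_a/2| .
\end{equation}

Continue $M$ after time $\tau$ by the increments of $\scal{W,e_1}$, and let $w$ be the Dambis--Dubins--Schwarz Brownian motion of the resulting martingale. Then $M_t=w_{\scal M_t}$ for $t\le\tau$. Since $\scal M_t\simeq t$, the bound \eqref{e:holder} gives $(M-w)^*=\cO(\eps^{1/2})$.

Let $a$ solve \eqref{e:ampl} with this $w$. It\^o's formula, in the filtration of $w$, gives
\[
h(a_t)=h(X_0)+\int_0^tg(a_s)\,ds+w_t .
\]
Subtracting this path by path from the expansion of $h(X_t)$, we obtain, for $t\le\tau$,
\[
h(X_t)-h(a_t)=\int_0^t\bigl(g(X_s)-g(a_s)\bigr)\,ds+\rho_t,\qquad\rho^*=\cO(\eps^{1/2}).
\]
By \eqref{e:onesided}, Lemma~\ref{l:compare} applies on $[0,\tau]$, so $(h(X)-h(a))^*=\cO(\eps^{1/2})$. As $G$ is convex,
\[
|X-a|\le\max\bigl(G(X),G(a)\bigr)\,|h(X)-h(a)| .
\]
The claim follows from \eqref{e:amom} and \eqref{e:V}.

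\medskip\noindent
\emph{The case $\sigma_b=0$.} By \eqref{e:law} and \eqref{e:averages}, $\E\|\Sigma Z_t\|^2\le\sigma_b=0$. Hence, for almost every $t\le\tau$,
\[
\|\Sigma y_t\|\le Ce^{-\lambda_2t/\eps^2}+C\|y-z\|_\alpha^* .
\]
Lemma~\ref{l:fast} and the BDG inequality give $\int_0^t\scal{\Sigma y_s,dW_s}\simeq0$. Write $\Sigma e_1=ce$, with $c=\sqrt{\sigma_a}$ and $\|e\|=1$, and let $\hat w=\scal{W,e}$. Proposition~\ref{p:ito} with $h(x)=x$ becomes
\[
X_t=X_0+\int_0^tf(X_s)\,ds+c\int_0^tX_s\,d\hat w_s+\rho_t,
\]
where $\rho$ is continuous and adapted, and $\rho^*=\cO(\eps)$.

Let $a$ solve $da=f(a)\,dt+ca\,d\hat w$ with $a_0=X_0$. This process is $X_0$ times an exponential, so it keeps its sign. It therefore solves \eqref{e:ampl} with $w=\hat w$ if $X_0\ge0$, and with $w=-\hat w$ otherwise.

Put $U=X-a-\rho$ and $J_t=\exp(-c\hat w_t+c^2t/2)$. Then
\[
dU=\bigl(f(X)-f(a)\bigr)\,dt+c(U+\rho)\,d\hat w,\qquad dJ=-cJ\,d\hat w+c^2J\,dt .
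\]
The terms containing $U$ cancel in $d(JU)$, and we are left with
\[
J_t(X_t-a_t)=\int_0^tJ_s\bigl(f(X_s)-f(a_s)\bigr)\,ds
+\Bigl[J_t\rho_t+c\int_0^tJ_s\rho_s\,d\hat w_s-c^2\int_0^tJ_s\rho_s\,ds\Bigr].
\]
The suprema of $J$ and $1/J$ over $[0,T]$ have all moments, so the bracket is $\simeq0$ by the BDG inequality. Since $f'\le|\tilde\nu|$, Lemma~\ref{l:compare} applies to $\Delta=J(X-a)$. Dividing by $J$ gives $(X-a)^*=\cO(\eps)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:coupling} and Lemma~\ref{l:fast}, there is a number $m$, independent of $\gamma$, such that for every $n\ge1$
\[
\bigl\|(X-a)^*\bigr\|_{L^n}\le C\eps^{\mu-m\gamma},\qquad
\bigl\|\,\|y-z\|_\alpha^*\bigr\|_{L^n}\le C\eps^{1-m\gamma}.
\]
Choose $\gamma$ so that $m\gamma\le\min(\frac12,\kappa/p)$. Since $\|e_1\|_\alpha=1$, the first two bounds of the theorem follow by taking $n=\max(p,1)$.

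On the event $\{\tau<T\}$, continuity of $v-z$ gives
\[
\eps^{-\gamma}\le\|v_\tau-z_\tau\|_\alpha\le a^*+(X-a)^*+\|y-z\|_\alpha^* .
\]
By \eqref{e:amom} and the choice of $\gamma$, the right-hand side is bounded in every $L^n$, uniformly in $\eps$. Markov's inequality with $n\ge p/\gamma$ yields $\Prob(\tau<T)\le C\eps^p$.
\end{proof}

\section{Application: The Burgers Equation with Degenerate Noise}\label{s:burgers}

For \eqref{e:burgers}, let $\HH=L^2(0,\pi)$ with the inner product $\frac2\pi\int_0^\pi uu'\,dx$. Then $e_k=\sin kx$, $\lambda_k=k^2-1$, and $B(u,u')=\frac12\partial_x(uu')$. With the convention $e_0=0$,
\[
B(e_k,e_\ell)=\tfrac14\bigl((k+\ell)e_{k+\ell}-|k-\ell|e_{|k-\ell|}\bigr).
\]
In particular, $\Pc B(e_k,e_k)=0$ and $\tilde\eta=\frac1{12}$. Fix $\sigma>0$ and consider two forcings.

\begin{enumerate}
\item[(i)] \emph{Noise on the second mode:} $q_2=\sigma$, and $q_k=0$ otherwise. Since $H^1_0$ is an algebra, the assumptions hold with $\alpha=1$ and $\beta=0$. From \eqref{e:coeffs},
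\[
\tilde\nu=\nu+\frac{\sigma^2}{72}-\frac{\sigma^2}{88},\qquad\sigma_a=\frac{\sigma^2}{36},\qquad\sigma_b=0 .
\]
\item[(ii)] \emph{White noise on the stable modes:} $q_k=\sigma$ for all $k\ge2$. The assumptions hold for $\alpha\in(0,\frac12)$ and $\beta\in(\alpha-2,-\frac32)$, because
\[
|\scal{B(u,u'),\varphi}|\le C\|u\|\,\|u'\|\,\|\partial_x\varphi\|_\infty\le C\|u\|\,\|u'\|\,\|\varphi\|_{-\beta}.
\]
Here $\sigma_b>0$, as $B_{231}=-\frac14$.
\end{enumerate}

Undoing the rescaling in Theorem~\ref{t:main} gives the following.

\begin{corollary}
Let $T,R,p,\kappa>0$, and let $u$ solve \eqref{e:burgers} with $\|u(0)\|_\alpha\le R\eps$. With $\tau$, $a$ and $z$ as in Theorem~\ref{t:main}, we have $\Prob(\tau<T)\le C\eps^p$ and
\[
\E\sup_{t\le\tau/\eps^2}\bigl\|u(t)-\eps a_{\eps^2t}\sin(\cdot)-\eps z_{\eps^2t}\bigr\|_\alpha^p\le
\begin{cases}
C\eps^{2p-\kappa}&\text{in case (i)},\\
C\eps^{3p/2-\kappa}&\text{in case (ii)}.
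\end{cases}
\]
\end{corollary}

The corresponding exponents in \cite[Section~6]{BHP} are $3p/2$ and $5p/4$.

\begin{thebibliography}{99}
\small
\bibitem{AM} M.~Antoniou and I.~Melbourne. Rate of convergence in the weak invariance principle for deterministic systems. \emph{Comm. Math. Phys.} 369 (2019). arXiv:1806.01204.
\bibitem{BHP} D.~Bl\"omker, M.~Hairer and G.~A.~Pavliotis. Multiscale analysis for SPDEs with quadratic nonlinearities. \emph{Nonlinearity} 20 (2007), 1721--1744. Statement numbers refer to the preprint of November 2006, arXiv:math/0611537.
\bibitem{BM} D.~Bl\"omker and W.~W.~Mohammed. Amplitude equations for SPDEs with cubic nonlinearities. \emph{Stochastics} 85 (2013), 181--215.
\bibitem{Bu} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.
\bibitem{Do} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 99--125.
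\bibitem{GM} G.~A.~Gottwald and I.~Melbourne. Homogenization for deterministic maps and multiplicative noise. \emph{Proc. R. Soc. A} 469 (2013), 20130201.
\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{IMMTZ} I.~Iscoe, M.~B.~Marcus, D.~McDonald, M.~Talagrand and J.~Zinn. Continuity of $l^2$-valued Ornstein--Uhlenbeck processes. \emph{Ann. Probab.} 18 (1990), 68--84.
\bibitem{Kh} R.~Z.~Khasminskii. On the principle of averaging the It\^o's stochastic differential equations. \emph{Kybernetika} 4 (1968), 260--279.
\bibitem{Ki} Yu.~Kifer. Strong diffusion approximation in averaging and value computation in Dynkin's games. arXiv:2011.07907.
\bibitem{Ku} T.~G.~Kurtz. A limit theorem for perturbed operator semigroups with applications to random evolutions. \emph{J. Funct. Anal.} 12 (1973), 55--67.
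\bibitem{La} J.~Lamperti. A simple construction of certain diffusion processes. \emph{J. Math. Kyoto Univ.} 4 (1964), 161--170.
\bibitem{LW} Z.~Liu and Z.~Wang. Wasserstein convergence rates in the invariance principle for deterministic dynamical systems. arXiv:2204.00263.
\bibitem{MTV} A.~J.~Majda, I.~Timofeyev and E.~Vanden-Eijnden. A mathematical framework for stochastic climate models. \emph{Comm. Pure Appl. Math.} 54 (2001), 891--974.
\bibitem{Mao} X.~Mao. \emph{Stochastic Differential Equations and Applications}, 2nd ed. Horwood, 2007.
\bibitem{MBK} W.~W.~Mohammed, D.~Bl\"omker and K.~Klepel. Multi-scale analysis of SPDEs with degenerate additive noise. \emph{J. Evol. Equ.} 14 (2014), 273--298.
\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.
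\bibitem{QLS} S.~Qu, W.~Li and S.~Shi. Amplitude equations for SPDEs with quadratic nonlinearities forced by additive and multiplicative noise. arXiv:2112.06229.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{Ro} A.~J.~Roberts. A step towards holistic discretisation of stochastic partial differential equations. \emph{ANZIAM J.} 45 (2003), C1--C15.
\bibitem{Su} H.~J.~Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.
\end{thebibliography}

\end{document}
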